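\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\hat A}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}

\title{Minors of sparse random matrices over arbitrary fields:\\ thresholds and hitting times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add random columns, each with exactly $k\ge3$ nonzero entries, to a matrix with $n$ rows. Over finite fields, Gao and Nelson determined to within $o(n)$ steps when a fixed matroid $N$ becomes a minor of the column matroid. They conjectured that the same threshold holds over every field. We prove this conjecture and sharpen it. Over every field, the first circuit appears within boundedly many steps, in probability, of the time when the 2-core first has more columns than rows, and $N$ appears $O(\log n)$ steps later. Over finite fields, $N$ appears at the very step when the corank of the matrix reaches that of $N$. Over the rationals, a delay of order $\log n$ can occur.
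\end{abstract}

\section{Introduction}

In the random graph process of Erd\H{o}s and R\'enyi~\cite{ER}, the first cycle typically arrives well before the giant component, while complete minors of large fixed order arrive only as the giant is formed~\cite{LPW}. The cycle matroids of these graphs are represented by matrices with two nonzero entries in each column. This paper concerns the analogous process with $k\ge3$ nonzero entries in each column. We show that there every possible minor appears almost immediately after the first circuit.

Fix a field $\F$, an integer $k\ge3$, and a probability mass function $\cP$ on $(\F^*)^k$ that is invariant under permutations of the coordinates. Its support $\cS$ may be infinite. A \emph{random column} is a vector in $\F^n$ whose support is a uniformly random $k$-set and whose nonzero values are drawn from $\cP$. Let $A_m$ consist of the first $m$ terms of a sequence of independent random columns, and let $M[A_m]$ be its column matroid. Let $\F_0$ be the subfield of $\F$ generated by
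\[
G=\{a_1/a_2:\ a\in\cS\}.
\]
By scaling columns, every minor of $M[A_m]$ is $\F_0$-representable. Put
\begin{align*}
\rho_{k,d}&=\sup\{x\in[0,1]:\ x=1-\exp(-dx^{k-1})\},\\
d_k&=\inf\{d>0:\ \rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k<0\},\qquad c_k=d_k/k.
\end{align*}

Cooper, Frieze and Pegden~\cite{CFP} proved that over $\F_2$ a fixed binary matroid $N$ is asymptotically almost surely (a.a.s.) a minor of $M[A_m]$ once $k$ and $m/n$ are large in terms of $N$. Gao and Nelson~\cite{GN} proved that $m/n=c_k$ is the sharp threshold for every $k\ge3$, provided that $\F=\F_p$, or that $\F$ is finite and $\cS=(\F^*)^k$. They remarked that their method extends to all distributions over finite fields. They conjectured the same threshold for $0/1$ matrices over $\mathbb Q$, and more generally for all $\F$ and $\cP$~\cite[Conjectures 6 and 7]{GN}. They also asked whether the columns are linearly independent below the threshold~\cite[Remark 8]{GN}. Our first theorem proves both conjectures and answers the question.

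\begin{thm}\label{thm:main}
Let $k\ge3$, and let $\F$ and $\cP$ be arbitrary. Let $N$ be a fixed $\F_0$-representable matroid, and fix $\eps>0$.
\begin{enumerate}[(a)]
\item If $m<(c_k-\eps)n$, then a.a.s.\ the columns of $A_m$ are linearly independent.
\item If $m>(c_k+\eps)n$, then a.a.s.\ $N$ is a minor of $M[A_m]$.
\end{enumerate}
\end{thm}

\begin{remark}
It matters that $\cP$ is a mass function, as it is in the definition of the model in~\cite{GN}. With independent Gaussian entries, $M[A_m]$ is almost surely transversal, so the cycle matroid of the complete graph on four vertices is never a minor.
\end{remark}

Part (b) is a consequence of a much more precise result. Let $\tau_N$ be the least $m$ for which $M[A_m]$ has an $N$-minor. For an integer $r\ge1$, let $\tau_r$ be the least $m$ for which the corank $\crk A_m=\dim\ker A_m$ equals $r$; the first circuit appears at time $\tau_1$. Let $\tau_*$ be the least $m$ for which the 2-core of $A_m$ has more columns than rows. The time $\tau_*$ depends only on the positions of the nonzero entries, and always $\tau_1\le\tau_*$.

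\begin{thm}\label{thm:window}
Let $k\ge3$, and let $\F$ and $\cP$ be arbitrary.
\begin{enumerate}[(a)]
\item For every function $\omega(n)\to\infty$, a.a.s.\ $\tau_*-\tau_1\le\omega(n)$.
\item For every $\F_0$-representable matroid $N$ with a circuit, there is a constant $C$ such that a.a.s.\ $\tau_1\le\tau_N\le\tau_1+C\log n$.
\end{enumerate}
\end{thm}

Taking minors does not increase the corank, so $\tau_N\ge\tau_r$ if $N$ has corank $r$. When $\F_0$ is finite, which covers the setting of the theorems in~\cite{GN}, this is the only obstruction.

\begin{thm}\label{thm:hit}
Let $k\ge3$ and suppose that $\F_0$ is finite. Fix $r\ge1$ and let $\eta=\eta(n)\to0$. Then a.a.s.\ $\tau_N=\tau_r$ simultaneously for all $\F_0$-representable matroids $N$ of corank $r$ with at most $\eta n$ elements.
\end{thm}

Finally, the finiteness of $\F_0$ cannot be dropped from Theorem~\ref{thm:hit}, and the order $\log n$ in Theorem~\ref{thm:window}(b) cannot be improved in general.

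\begin{thm}\label{thm:lower}
For every sufficiently large $k$ there are a distribution $\cP$ on $(\mathbb Q^*)^k$, a regular matroid $N$ and a constant $c>0$ such that a.a.s.\ $\tau_N\ge\tau_*+c\log n$.
\end{thm}

We have not determined whether such a delay occurs for every $k\ge3$ and every $\cP$ with $\F_0$ infinite. In particular, this remains open for $0/1$ matrices over $\mathbb Q$.

\subsection{Related work on random matrices and matroids}

Over $\F_2$, Theorem~\ref{thm:main}(a) is the $k$-XORSAT threshold theorem~\cite{DM,PS}. It was extended to finite fields in~\cite{ACGM,CKKR}, and more general degree distributions, including $0/1$ matrices over $\mathbb Q$, are treated in~\cite{full}. Over arbitrary fields the rank was known up to $o(n)$~\cite{rank}. The closest predecessor of Theorem~\ref{thm:window}(a) is due to Pittel and Sorkin~\cite{PS}: a uniformly random core over $\F_2$ a.a.s.\ has independent columns once the number of rows exceeds the number of columns by a quantity tending to infinity. Also over $\F_2$, Goswami~\cite{Gos} found the scaling window of the transition, which has width of order $\sqrt n$, and Coja-Oghlan and Rolvien~\cite{CR} studied the distribution of the rank above it.

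For the dense model, in which the columns are uniform in $\F_q^n$, minors were studied by Altschuler and Yang~\cite{AY}. Gao, Mausberg and Nelson~\cite{GMN} proved the identity $\tau_N=\tau_r$ in that model. Theorem~\ref{thm:hit} is its sparse counterpart.

Several ingredients below come from earlier work. Starting from a barely subcritical core and sprinkling columns is the strategy of~\cite{GN}. Lemma~\ref{lem:count} is a variant of the subgraph counts in~\cite{GN,AM}. Frozen coordinates and their fixed point equation are central in~\cite{ACGM,rank,CKKR}, and the first half of the proof of Lemma~\ref{lem:tight} resembles the pinning arguments used there. Symmetry between columns is used to exploit kernel vectors of large support in~\cite{FKS}, much as in Lemma~\ref{lem:reverse}.

\section{Preliminaries}

We follow Oxley~\cite{Ox} for matroid terminology. Asymptotics are as $n\to\infty$, and $\omega=\omega(n)$ denotes an integer with $\omega\to\infty$ and $\omega\le\log n$. A random quantity is a.a.s.\ $o(n)$ if it is a.a.s.\ at most $\eps n$ for each fixed $\eps>0$. We write $\be_i$ for the standard basis vectors and $\spn A$ for the column space of $A$.

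We generate column $j$ from coefficients $(a_{j,1},\dots,a_{j,k})$ with law $\cP$ and an independent uniform $k$-tuple of distinct rows, and we regard these data as part of the matrix. A pair $h=(j,s)$ is an \emph{entry}, with coefficient $a_h$. The \emph{degree} of a row is the number of entries in it. A row and a column \emph{meet} if they share an entry, and the \emph{Tanner graph} joins the rows and columns that meet. For a set $R$ of rows, $E(R)$ is the set of columns supported in $R$; note that $|E(R)|\le|R|+\crk A$. Let $X(A)$ be the union of the circuits of $M[A]$, and let $R(A)$ be the set of rows meeting $X(A)$.

A set of columns is a \emph{stopping set} if no row meets exactly one of them. Every circuit is a stopping set. The \emph{2-core} $K_m$ of $A_m$ consists of the largest stopping set and the rows meeting it.

Let $g(\lambda)=\lambda/(1-e^{-\lambda})^{k-1}$. Since $g'(\lambda)$ has the sign of $e^\lambda-1-(k-1)\lambda$, the function $g$ first decreases and then increases. Put
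\[
\rho=\rho_{k,d_k},\qquad \mu=d_k\rho^{k-1},\qquad \nu=c_k\rho^k=\mu(1-e^{-\mu})/k.
\]
We use the following known facts; see~\cite{DM,PS,Mol,CW}.

\begin{thm}\label{thm:known}
We have $c_k<1$, $g(\mu)=d_k$ and $g'(\mu)>0$. Also $d_3>2.75$, $d_4>3.9$, and $\nu\to1$ as $k\to\infty$.
\begin{enumerate}[(a)]
\item Let $m\sim cn$. If $c<c_k$, then a.a.s.\ the $0/1$ matrix with the same nonzero positions as $A_m$ has independent columns over $\F_2$. If $c>c_k$, then a.a.s.\ $K_m$ has more columns than rows.
\item If $m\sim c_kn$, then a.a.s.\ $K_m$ has $(\nu+o(1))n$ rows and $(\nu+o(1))n$ columns. For each fixed $l\ge2$, it a.a.s.\ has $(e^{-\mu}\mu^l/l!+o(1))n$ rows of degree $l$.
\end{enumerate}
\end{thm}

Fix a small constant $\delta>0$. A matrix is \emph{typical} if every nonempty stopping set has at least $\delta n$ columns, all degrees are at most $\log n$, and the squares of the degrees sum to at most $2k^2n$. Deleting columns preserves typicality. By the Cauchy--Schwarz inequality, in a typical matrix any $o(n)$ rows meet $o(n)$ columns. Let $H(u)=-u\log u-(1-u)\log(1-u)$.

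\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item If $\delta$ is small enough, then $A_n$ is a.a.s.\ typical.
\item Let $I\subset(0,1)$ be a compact interval on which $2H(u)+ku\log u<0$. There is $\eps>0$ such that, with probability $1-e^{-\Omega(n)}$, every set $R$ with $|R|/n\in I$ has $|E(R)|<|R|-\eps n$ in $A_n$.
\item Uniformly for $m\le n$, with probability $1-o(1/n)$ the matrix $A_m$ has $(e^{-km/n}+o(1))n$ zero rows.
\item For every $C$ there is $C'$ such that a.a.s., for every path of length at most $C\log n$ in the Tanner graph of $A_n$, at most $C'\log n$ columns meet the rows of the path.
\end{enumerate}
\end{lemma}

\begin{proof}
A stopping set of size $t$ meets at most $kt/2$ rows. So the probability that one exists is at most $\binom nt\binom n{\lfloor kt/2\rfloor}(kt/2n)^{kt}=O(t/n)^{(k/2-1)t}$, and the sum over $1\le t\le\delta n$ is $o(1)$. The degree bounds follow from the Chernoff and Chebyshev inequalities. For (b), the expected number of violations with $|R|=un$ is at most $\exp(n(H(u)+H(u-\eps)+k(u-\eps)\log u+o(1)))$. Part (c) follows from Azuma's inequality. For (d), we may take the ends of the path to be rows. The expected number of such paths with $l$ rows is at most $nk^{2l}$. Given the path, the number of other columns meeting its rows is dominated by $\mathrm{Bin}(n,kl/n)$, and the Chernoff bound applies.
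\end{proof}

\begin{lemma}\label{lem:reverse}
For all $r\ge1$ and $\eps>0$, we have $\sum_{m\le n}\pr(\crk A_m=r,\ |X(A_m)|\ge\eps n)\le1/\eps$.
\end{lemma}

\begin{proof}
We have $\tau_r=m$ exactly when $\crk A_m=r$ and $m\in X(A_m)$. The columns are exchangeable, so $\pr(\tau_r=m)$ is at least $\eps$ times the $m$th summand.
\end{proof}

\paragraph{Frozen sets.}
A set $F$ of rows is \emph{frozen} by a subspace $U\subseteq\F^n$ if
\[
\be_i-\be_{i'}\in U\quad\text{and}\quad(a_1+\dots+a_k)\be_i\in U\qquad\text{for all }i,i'\in F\text{ and }a\in\cS.
\]
Unless every $a\in\cS$ has sum zero, this just says that $\be_i\in U$ for all $i\in F$. Distinct maximal frozen sets are disjoint. A set is frozen \emph{in $A$} if it is frozen by $\spn A$.

\begin{lemma}\label{lem:frozen}
Let $v$ be a possible value of the random column, and let $F$ be frozen by $U$.
\begin{enumerate}[(a)]
\item If $v$ is supported in $F$, then $v\in U$.
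\item If $v\in U$, $F$ is maximal, and $k-1$ rows of $v$ are in $F$, then $v$ is supported in $F$.
\item For each $\gamma>0$ there is $\beta>0$ such that the following holds for all $U$ and all large sets $R$ of rows. If a random column conditioned to be supported in $R$ lies in $U$ with probability at least $1-\beta$, then $R$ has a frozen subset of size at least $(1-\gamma)|R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i_0\in F$ we have
\begin{equation}\label{eq:mod}
v\equiv\sum_{i\notin F}v_i(\be_i-\be_{i_0})\pmod U,
\end{equation}
which gives (a) and (b). For (c), fix the coefficients and the first $k-1$ rows of the column. The choices of the last row that put it in $U$ lie in one class of the relation $\be_i\equiv\be_{i'}\pmod U$. So some class contains at least $(1-\beta)(|R|-k)$ rows of $R$. If every $a\in\cS$ has sum zero, this class is frozen. Otherwise fix $a\in\cS$ with nonzero sum. If the class were not frozen, the column would lie outside $U$ with probability at least $\cP(a)(1-2\beta)^k$, which exceeds $\beta$ when $\beta$ is small.
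\end{proof}

\paragraph{Windows.}
To show that the process leaves a set of states quickly, we shall assume the contrary and examine a random state in that set. A \emph{window} is a set $\cW$ of typical matrices with between $\delta n$ and $n$ columns, closed under permuting columns, such that $T=\{m:A_m\in\cW\}$ is always an interval and $\ex|T|\to\infty$. We allow $n$ to run through a subsequence. Define a random matrix $\hA$ by
\[
\ex f(\hA)=\frac1{\ex|T|}\,\ex\sum_{m\in T}f(A_m),
\]
and let $\hA^+=[\hA,v]$, where $v$ is a new random column. For $f$ with values in $[0,1]$, the sum $\sum_{m\in T}(f(A_{m+1})-f(A_m))$ telescopes, so
\begin{equation}\label{eq:W1}
\ex f(\hA^+)=\ex f(\hA)+o(1).
\end{equation}
The columns of $\hA$ are exchangeable. Hence, if $f(A,j)\in[0,1]$ is invariant under relabelling the columns, and $m$ is the number of columns of $\hA$, then
\begin{equation}\label{eq:W2}
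\ex\Big[\frac1m\sum_{j=1}^mf(\hA,j)\Big]=\ex f(\hA^+,m+1)+o(1).
\end{equation}
In particular, a property that a.a.s.\ holds for all but $o(n)$ columns of $\hA$ a.a.s.\ holds for the column $v$ of $\hA^+$. Also, an event of probability $o(1/n)$ for every $A_m$ has probability $o(1)$ for $\hA$. So Lemma~\ref{lem:basic}(b,c) apply to $\hA$.

Let $\K$ be either $\F$ or, when $\F$ is finite, its prime field. For a $\K$-subspace $W$ of $\ker A$, a column $j$ and a row $i$, put
\[
W_j=\{x_j:x\in W\},\qquad W^i=\sum_jA_{ij}W_j,\qquad w_j=\dim_\K W_j,\qquad w^i=\dim_\K W^i.
\]

\begin{lemma}\label{lem:tight}
Assign to each matrix $A$ a $\K$-subspace $W(A)\subseteq\ker A$, compatibly with column permutations, so that always $W(A)\times\{0\}\subseteq W([A,v])$. For any window, a.a.s.\ the following hold for $W=W(\hA)$.
\begin{enumerate}[(a)]
\item $\sum_iw^i\le\sum_jw_j+o(n)$.
\item If every matrix in the window has corank at most $\log n$, then all but $o(n)$ columns $j$ satisfy $w_j=\min\{w^i:\ i\text{ meets }j\}$.
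\end{enumerate}
\end{lemma}

Outside Section~\ref{sec:hit} we only need $\K=\F$ and $W(A)=\ker A$. Then (a) says that $|R(\hA)|\le|X(\hA)|+o(n)$, and (b) says that all but $o(n)$ columns supported in $R(\hA)$ lie in $X(\hA)$.

\paragraph{The configuration model.}
Given its rows, columns and degrees, the Tanner graph of $K_m$ is uniformly distributed. We study it in the configuration model~\cite{Bol}. Each column has $k$ points, each row has as many points as its degree, and the $Q$ column points are paired uniformly at random with the $Q$ row points.

Fix $\theta\in[1/2,1)$ with $\theta>(k-1)\mu/(e^\mu-1)$, which is possible since $g'(\mu)>0$. Take $\theta=1/2$ for large $k$. A degree sequence on at most $n$ rows is \emph{good} if the degrees lie in $[1,2\log n]$, their squares sum to at most $8k^2n$, and
\[
k\nu n/2\le Q\le kn,\qquad 2(k-1)n_2\le\theta Q,
\]
where $n_2$ is the number of rows of degree two. For $m\sim c_kn$, the degree sequence of $K_m$ a.a.s.\ satisfies these inequalities with room to spare. For good sequences the pairing is simple with probability $\Omega(1)$ (see~\cite{Jan}). So upper bounds on probabilities and expectations transfer to $K_m$ up to a constant factor.

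Let $S$ be a set of \emph{marked} rows containing every row of degree one; unless we say otherwise, $S=\emptyset$. For a set $Z$ of rows, let $t(Z)$ be its total degree, $\col(Z)$ the number of columns joined to it, and $b(Z)$ the number of columns joined to it by exactly one pair. Put
\[
\chi(Z)=|Z|-|Z\cap S|/2+\col(Z)-t(Z).
\]
Since $|Z|-|Z\cap S|/2\le t(Z)/2$ and $\col(Z)\le(t(Z)+b(Z))/2$, we have $\chi(Z)\le b(Z)/2$. We call $Z$ \emph{stuck} if $b(Z)=0$.

\begin{lemma}\label{lem:count}
There are $\zeta,\kappa\in(0,1)$ depending only on $k$, with $\zeta=k^{-2}$ for large $k$, such that the following holds for good degree sequences and $|S|=o(\sqrt n)$. For $1\le t\le\zeta Q$ and $y=t/(\zeta Q)$,
\[
\ex\sum_{Z:\,t(Z)=t}y^{\chi(Z)}\zeta^{b(Z)}=O(e^{-\kappa t}).
\]
The sets $Z$ that intersect $S$ contribute $O(|S|\sqrt y\,e^{-\kappa t})$.
\end{lemma}

Each stuck set contributes at least $1$ to this sum. Put $\gamma_0=\zeta^2\nu^2/32$. By the Cauchy--Schwarz inequality, $|Z|\le\gamma_0n$ implies $t(Z)\le\zeta Q$. Lemmas~\ref{lem:tight} and~\ref{lem:count} are proved in Section~\ref{sec:tools}.

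\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:sub}

Let $\eps$ be small, and suppose that $\tau_1\le(c_k-3\eps)n$ with probability $\Omega(1)$ along a subsequence. The typical matrices with between $(c_k-3\eps)n$ and $(c_k-2\eps)n$ columns form a window. For this window, $\hA$ is within total variation distance $o(1)$ of $A_m$, where $m$ is independent and uniform in that range. By Lemma~\ref{lem:tight}(a), with probability $\Omega(1)$ the set $R=R(A_m)$ has $|R|=\Omega(n)$ and $|E(R)|\ge|R|-o(n)$. A.a.s.\ $\Omega(n)$ of the next $\eps n$ columns are supported in $R$. So with probability $\Omega(1)$ we have $|E(R)|>|R|$ at time $(c_k-\eps)n$. This contradicts Theorem~\ref{thm:known}(a). \qed

\medskip
Together with Theorem~\ref{thm:known}(a), this lets us fix integers $m_0,m_1\sim c_kn$ such that a.a.s.
\begin{equation}\label{eq:times}
m_0<\tau_1\le\tau_*<m_1-\log^3n\qquad\text{and}\qquad\tau_\omega\le\tau_1+\omega^2.
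\end{equation}
For the last inequality, Lemma~\ref{lem:reverse} shows that the expected number of $m\le n$ with $A_m$ typical and $1\le\crk A_m<\omega$ is at most $\omega/\delta$. The cores $K_m$ are nested. So a.a.s.\ all those with $m_0\le m\le m_1$ differ in only $o(n)$ rows and columns, and all have good degree sequences.

\section{Proof of Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:window}}

We find a submatrix of size $O(\log n)$ in the subcritical core $K=K_{m_0}$ whose matroid has an $N$-minor. We then show that, shortly after time $\tau_1$, this matroid is a minor of the whole matrix.

\medskip\noindent
{\bf Step 1} ({\em A matrix that encodes $N$}): The only use of the representability of $N$ is the following.

\begin{lemma}\label{lem:B}
There is a matrix $B$ with no zero row such that $N$ is a minor of $M[B]$, and the nonzero values in each column of $B$ are $a_1,\dots,a_l$ for some $a\in\cS$ and $1\le l\le3$.
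\end{lemma}

Let $\ell$ be the number of edges in the Tanner graph of $B$.

\medskip\noindent
{\bf Step 2} ({\em Subdivisions in the core}): Let $L$ be an even integer with $2^L=\Theta(n^{1+0.01/\ell})$. In the Tanner graph of $B$, replace each edge from a column $j$ to a row $i$ by a path
\begin{equation}\label{eq:path}
j,\ i_1,\ j_1,\ i_2,\ j_2,\ \dots,\ i_L,\ j_L,\ i.
\end{equation}
Let $\Gamma$ be a copy of the resulting graph in the Tanner graph of $K$, with row set $Y$. Obtain $K'$ from $K$ by deleting $Y$ and all columns meeting $Y$. We call $\Gamma$ \emph{clean} if it is an induced subgraph, and no stuck set of $K'$ with at most $\gamma_0n$ rows contains a row that meets a column of $\Gamma$.

\begin{lemma}\label{lem:copies}
A.a.s.\ $K$ contains $\lfloor n^{0.01}\rfloor$ pairwise disjoint clean copies.
\end{lemma}

\medskip\noindent
{\bf Step 3} ({\em The coefficients}): On a path~\eqref{eq:path}, let $b_s$ and $b_s'$ be the values of column $j_s$ in the preceding and the following row. A copy is \emph{faithful} if, on each of its $\ell$ paths, the value in position $(i_1,j)$ is $B_{ij}$ and $\prod_{s=1}^Lb_s'/b_s=1$.

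Given the Tanner graph, the ratios $b_s'/b_s$ are independent, and their common law is invariant under inversion. Choose a finite set $G'\subseteq G$ carrying mass at least $1-\eps$. Products of $L/2$ elements of $G'$ take at most $(L+1)^{|G'|}$ values. So the product of the first $L/2$ ratios takes some value with probability at least $(1-\eps)^{L/2}(L+1)^{-|G'|}$, and the product of the others takes the inverse value with the same probability. As $\eps$ is arbitrary, each copy is faithful with probability $e^{-o(L)}=n^{-o(1)}$. Disjoint copies are independent. Hence a.a.s.\ there is a clean faithful copy $\Gamma$, which we now fix.

Consider the submatrix $B'$ formed by the rows and columns of $\Gamma$. Modulo its columns $j_1,\dots,j_L$ we have $\be_{i_1}\equiv(-1)^L\prod_s(b_s'/b_s)\,\be_i=\be_i$. Thus contracting the internal columns of all the paths turns $M[B']$ into $M[B]$, and $N$ is a minor of $M[B']$.

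\medskip\noindent
{\bf Step 4} ({\em Freezing and sprinkling}): The following key lemma, proved in Section~\ref{sec:key}, says that almost the whole core freezes as soon as the corank is large.

\begin{lemma}\label{lem:key}
For every fixed $\gamma>0$, a.a.s.\ $R(A_{\tau_\omega})$ has a subset of size at least $(\nu-\gamma)n$ that is frozen in $A_{\tau_\omega}$.
\end{lemma}

Take $\omega=\lfloor\sqrt{\log n}\rfloor$ and $\sigma=\tau_\omega$. By~\eqref{eq:times}, a.a.s.\ $m_0<\sigma\le\tau_1+\log n$. Condition on $A_\sigma$ and put $U=\spn{A_\sigma}$. Since $R(A_\sigma)$ consists of rows of $K_{m_1}$, a.a.s.\ $U$ freezes a set $F$ of rows of $K'$ that omits at most $\gamma_0n/2$ of them.

Let $U_m$ be the span of those columns of $A_m$ that do not meet $Y$. By Lemma~\ref{lem:basic}(d), a.a.s.\ $U_\sigma$ has codimension $O(\log n)$ in $U$. Suppose that $m\ge\sigma$ and that $U_m$ freezes no subset of $F$ of size at least $(1-\gamma_0/2)|F|$. By Lemma~\ref{lem:frozen}(c), with probability $\Omega(1)$ the next column is supported in $F$ and lies outside $U_m$. Such a column lies in $U$, so it increases $\dim(U\cap U_m)$. This can happen only $O(\log n)$ times. By the Chernoff bound, a.a.s.\ there is $m\le\sigma+O(\log n)$ such that a maximal set $F'$ frozen by $U_m$ contains all but at most $\gamma_0n$ rows of $K'$.

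\medskip\noindent
{\bf Step 5} ({\em Contraction}): The columns of $K'$ lie in $U_m$. By Lemma~\ref{lem:frozen}(b), the rows of $K'$ outside $F'$ form a stuck set of $K'$. As $\Gamma$ is clean, every column $v$ of $\Gamma$ is therefore supported in $Y\cup F'$. Fix $i_0\in F'\setminus Y$. By~\eqref{eq:mod}, applied to $F'\setminus Y$,
\[
v\equiv\sum_{i\in Y}v_i(\be_i-\be_{i_0})\pmod{U_m}.
\]
The vectors $\be_i-\be_{i_0}$ with $i\in Y$ are independent modulo $U_m$, because $U_m$ vanishes on $Y$. So if we contract all columns that avoid $Y$, and delete the remaining columns outside $\Gamma$, we obtain $M[B']$.

\subsection{Completing the proofs}

Steps 1--5 prove Theorem~\ref{thm:window}(b), and Theorem~\ref{thm:main}(b) follows by~\eqref{eq:times}. For Theorem~\ref{thm:window}(a) we need to control stuck sets at a random time.

\begin{lemma}\label{lem:alltimes}
A.a.s.\ no $K_m$ with $m_0\le m\le m_1$ has a stuck set $Z$ with $\omega-1\le|Z|\le\gamma_0n$.
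\end{lemma}

\begin{proof}
If there is such a set, let $m$ be the first time at which one exists, and choose $Z$ as a function of $K_m$. Take a uniformly random permutation of the rows of $K_m$, and apply it to all columns of $A_{m_1}$ outside $K_m$. Call the result $A'$. If there is no such set, let $A'=A_{m_1}$.

Whether a set of columns containing those of $K_m$ is a stopping set depends only on the rows outside $K_m$. So the permutation changes neither $K_m$ nor the row and column sets of any later core. The earlier cores are determined by $K_m$. It follows that $A'$ has the same distribution as $A_{m_1}$.

Suppose that $A_{m_1}$ is typical and that $K_{m_0},K_{m_1}$ satisfy the estimates of Theorem~\ref{thm:known}(b). Then the core of $A'$ has a good degree sequence, and its columns outside $K_m$ meet a uniformly random set of $o(n)$ rows of $K_m$. This set avoids $Z$ with probability at least $e^{-\kappa|Z|/2}$, and then $Z$ is stuck in the core of $A'$. Give each stuck set of that core the weight $e^{\kappa t(Z)/2}$. By Lemma~\ref{lem:count}, the probability that $Z$ exists is at most $o(1)+O(\sum_{t\ge\omega-1}e^{-\kappa t/2})=o(1)$.
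\end{proof}

Let $m=\tau_\omega$, and let $F$ be a maximal frozen set of $A_m$ containing the set given by Lemma~\ref{lem:key} with $\gamma=\gamma_0/2$. The rows of $K_m$ outside $F$ form a stuck set, so a.a.s.\ there are at most $\omega-2$ of them. If $A_mx$ is supported in the rows of $K_m$, then the support of $x$ together with the columns of $K_m$ is a stopping set, so $x$ is supported in $K_m$. Thus the columns of $K_m$ span $\be_i-\be_{i'}$ for all rows $i,i'\in F$ of $K_m$.

If $K_m$ has $n'$ rows, its rank is therefore at least $n'-\omega+1$. Its corank is $\omega$, so it has more than $n'$ columns. Hence a.a.s.\ $\tau_*\le\tau_\omega\le\tau_1+\omega^2$. Since $\omega$ may grow arbitrarily slowly, Theorem~\ref{thm:window}(a) follows. \qed

\subsection{Proof of Lemmas~\ref{lem:B} and~\ref{lem:copies}}

\begin{proof}[Proof of Lemma~\ref{lem:B}]
Let $t$ be the rank of $N$. A \emph{program} is a sequence $u_1,\dots,u_p$ in $\F^t$ that begins with the standard basis, and in which each later term satisfies a relation
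\[
a_1u_i+\sum_{s=2}^la_su_{i_s}=0,
\]
with $a\in\cS$, $1\le l\le3$, and distinct indices $i_s<i$. Programs can be concatenated. The set of vectors occurring in programs contains $0$ and is closed under multiplication by $-r$ for $r\in G$. It is therefore closed under multiplication by $-1=(-a_1/a_2)(-a_2/a_3)(-a_3/a_1)$. It is also closed under addition: after $u$ and $u'$ we may append $-(a_1/a_2)u$, then $-(a_1/a_3)u'$, and then $u+u'$. So it contains all vectors over the ring generated by $G$.

The field of fractions of this ring is $\F_0$. After clearing denominators, some program $u_1,\dots,u_p$ thus contains all columns of a representation of $N$. Let $B$ have a column $a_1\be_i+\sum_sa_s\be_{i_s}$ for each relation, and a column $a_1\be_i$ for each element of $N$ represented by $u_i$. The $p-t$ relation columns are independent, so they span the kernel of the map $\be_i\mapsto u_i$. Contracting them leaves $N$. Finally, delete any zero rows.
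\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copies}]
We work in the configuration model and order the points of each node cyclically. We make $\lfloor n^{0.01}\rfloor$ trials. For each trial, choose distinct \emph{root} nodes to play the rows and columns of $B$, using different roots in different trials. For each edge of the Tanner graph of $B$, choose a point $o$ in its root column and a point $o'$ in its root row, with all these points distinct. There are enough rows of large degree by Theorem~\ref{thm:known}(b).

A word $\xi\in\{1,2\}^L$ defines a walk from $o$. In round $s$, the walk crosses a pair to a row, moves to the next point of that row, crosses a pair to a column, and moves forward $\xi_s$ points in that column. We say that $\xi$ \emph{links} $o$ to $o'$ if the $2L$ nodes entered are distinct non-roots and the final point is paired with $o'$.

We first show that some word links $o$ to $o'$ with probability $1-O(n^{-0.4})$. Reveal the first $L/2$ rounds of all walks from $o$, and the last $L/2$ rounds of all walks backwards from $o'$. This reveals $O(2^{L/2})$ pairs. A newly revealed pair is a \emph{collision} if it leads to a root or to a node reached before. A half-walk is \emph{spoilt} if it uses a collision or if a collision leads to one of its nodes. A given half-walk is spoilt with probability $O(2^{L/2}L\log n/n)=O(n^{-0.4})$. By Markov's inequality, with probability $1-O(n^{-0.4})$ at least half of the $2^{L/2}$ half-walks on each side are unspoilt. These end at distinct points whose partners are not yet revealed, and any pair between the two sets of ends completes a link. There is no such pair with probability at most $\exp(-\Omega(2^L/n))$. So a.a.s.\ all edges in all trials are linked.

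We now show that a.a.s.\ \emph{every} choice of linking words gives disjoint clean copies. Fix a trial and $\ell$ words, and reveal their walks, including the final pairs. In defining collisions, we now count only the roots of this trial. If all the words link, then every non-root node in the union $\Gamma$ of the walks has degree at least two, and the number of collisions is
\[
\#\{\text{pairs}\}-\#\{\text{non-root nodes}\}=\ell+\frac12\sum_{u\text{ non-root}}(\deg_\Gamma u-2)\ge\ell.
\]
Equality means that the walks are internally disjoint. Next reveal the remaining pairs at the row set $Y$ of $\Gamma$, and then those at the columns meeting $Y$. In total $O(\log^2n)$ pairs are revealed, so for fixed $s$ the probability of at least $s$ collisions is at most $n^{-s+o(1)}$.

Suppose that all the words link and that there are exactly $\ell$ collisions in total. Then $\Gamma$ is an induced copy, and each row of $K'$ has lost at most one point. Mark the $O(\log^2n)$ rows that have lost a point. The pairing of $K'$ is uniform and its degree sequence is good. By Lemma~\ref{lem:count}, a stuck set with at most $\gamma_0n$ rows contains a marked row with probability at most $n^{-1/2+o(1)}$.

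So the probability that the given words link but do not give a clean copy is at most $n^{-\ell-1/2+o(1)}$. There are only $O(n^{\ell+0.02})$ choices of the trial and the words. Similarly, intersecting copies from two trials require at least $2\ell+1$ collisions, and there are $O(n^{2\ell+0.04})$ choices of the trials and the words. The union bound completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:hit}}\label{sec:hit}

Divide each column by a uniformly chosen one of its nonzero values. This preserves the matroid, the set $G$ and permutation invariance. So we may assume that $\F=\F_0=\F_q$, of characteristic $p$. Let $\tr:\F_q\to\F_p$ be the trace. The \emph{weight} of $x\in\ker A$ is the number of entries $h=(j,s)$ with $\tr(a_hx_j)\ne0$.

\begin{lemma}\label{lem:trace}
If $\eta\to0$, then a.a.s.\ every nonzero $x\in\ker A_{\tau_r}$ has weight greater than $\eta n$.
\end{lemma}

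\begin{proof}
Let $\K=\F_p$, and let $W(A)$ be the $\K$-span of the kernel vectors of weight at most $\eta n$. Choose $\omega$ with $\omega\eta\to0$. Let $\cW$ consist of the typical matrices with at most $n$ columns, $W(A)\ne0$ and $\crk A\le\omega$. If the lemma fails, then along a subsequence $T\supseteq[\tau_r,\tau_\omega]$ with probability $\Omega(1)$, so $\cW$ is a window. For $A\in\cW$, the space $W(A)$ is spanned by $O(\omega)$ vectors of weight at most $\eta n$. Hence
\begin{equation}\label{eq:proper}
W_j\ne\F_q\quad\text{for all but $o(n)$ columns $j$.}
\end{equation}

Pass to a subsequence along which, for every $\K$-subspace $\Lambda$ of $\F_q$, the expected proportion of rows of $\hA$ with $W^i=\Lambda$ converges. Choose $\Lambda$ of largest dimension among those with a positive limit. By typicality $\Lambda\ne0$, and a.a.s.\ only $o(n)$ columns meet a row with $w^i>\dim\Lambda$.

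Fix $a\in\cS$. With probability $\Omega(1)$, the new column $j$ of $\hA^+$ has coefficients $a$, and its rows $i_1,\dots,i_k$ all have $W^{i_s}=\Lambda$ in $\hA$. By~\eqref{eq:W2}, \eqref{eq:proper} and Lemma~\ref{lem:tight}(b), a.a.s.\ in $\hA^+$ we have
\[
\max_s w^{i_s}\le\dim\Lambda,\qquad w_j=\min_sw^{i_s},\qquad W_j\ne\F_q.
\]
Consider an outcome in which all of this holds. Then $W^{i_s}=\Lambda$ in $\hA^+$ too, and $w_j=\dim\Lambda$. So $a_sW_j=\Lambda$ for every $s$. It follows that $\Lambda\ne\F_q$ and $(a_1/a_2)\Lambda=\Lambda$. As $a$ was arbitrary, $\Lambda$ is closed under multiplication by the ring generated by $G$. This ring is $\F_q$, a contradiction.
\end{proof}

A \emph{labelling} of $A$ assigns a label $x_j\in\F_q^r$ to each column so that $\sum_jA_{ij}x_j=0$ for every row $i$. There are $q^{r\crk A}$ labellings. The \emph{value} of an entry $h=(j,s)$ is $a_hx_j$. The \emph{type} of a column consists of its coefficient vector and its label; it determines the values of the $k$ entries. A set of types is \emph{generating} if their values generate the additive group $\F_q^r$.

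Fix $\eps>0$, a generating set $\Theta$ of types, and $z\in\F_q^r$. Call $A$ \emph{bad} if it is typical, has corank $r$, has at most $m_1$ columns and at least $e^{-k}n/2$ zero rows, and has a labelling in which each type in $\Theta$ occurs at least $\eps n$ times while the label $z$ occurs at most $\eta n$ times.

\begin{lemma}\label{lem:switch}
If $\eta\to0$, then $\sum_m\pr(A_m\text{ is bad})=o(1)$.
\end{lemma}

\begin{proof}
We use a switching that inserts columns with label $z$. Fix $a\in\cS$. Prepare $p$ \emph{special} columns of type $(a,z)$, and $t$ \emph{ordinary} columns, among which each type in $\Theta$ occurs a large fixed multiple of $p$ times. Distribute their entries among $pk+1$ bins as follows. Put each special entry in a bin of its own, together with ordinary entries whose values cancel it; this is possible because $\Theta$ is generating. Put all remaining entries in the last bin. Each type is used a multiple of $p$ times, so the values in the last bin also sum to zero.

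Let $A$ be bad, and fix a labelling that shows this. Choose distinct zero rows for the bins. For each ordinary entry $h$, choose an entry $h'$ of $A$ with the same value, so that the chosen entries lie in distinct rows and distinct columns. Place $h$ in the row of $h'$, and move $h'$ to the row chosen for the bin of $h$. Place each special entry in the row chosen for its bin. Finally, insert the $t+p$ new columns anywhere in the column order.

The result is a matrix $A'$ with a labelling, since every row still sums to zero. It has $1\le\crk A'=O(1)$. Every column with a nonzero label is in a circuit, so $|X(A')|\ge\eps n$. Write $\pr(A)$ for the probability that the process passes through $A$. There are $\Omega(n^{pk+1+kt+t+p})$ ways to perform the switching, and $\pr(A')=\Omega(n^{-k(t+p)})\pr(A)$.

Conversely, given $A'$, there are $O(1)$ choices for its labelling, $(\eta n+O(1))^p$ for the special columns, at most $n^t$ for the ordinary columns, and $n$ for the row of the last bin. After that, there are $O(1)$ choices for the map $h\mapsto h'$. These choices determine $A$ and the switching. Therefore
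\[
\Omega(n^{t+p+1})\sum_{A\text{ bad}}\pr(A)\le o(n^{t+p+1})\sum_{A'}\pr(A').
\]
The last sum is $O(1)$ by Lemma~\ref{lem:reverse}.
\end{proof}

To prove the theorem, label $A_{\tau_r}$ so that the $r$ coordinates of the labels form a basis of the kernel. The labels then represent the dual of $M[A_{\tau_r}]$. Let $\Theta$ be the set of types occurring at least $\eps n$ times. If $\Theta$ is not generating, then all its values are annihilated by a map $u\mapsto\tr(\xi\cdot u)$ with $\xi\in\F_q^r\setminus\{0\}$. In that case $(\xi\cdot x_j)_j$ is a nonzero kernel vector of weight at most $kq^{k+r}\eps n$. By Lemma~\ref{lem:trace}, the upper limit of the probability of this event tends to $0$ as $\eps\to0$.

Now apply Lemma~\ref{lem:switch} to the finitely many pairs $(\Theta,z)$, and use Lemma~\ref{lem:basic}(a,c) and~\eqref{eq:times}. We find that a.a.s.\ every $z\in\F_q^r$ occurs more than $\eta n$ times as a label. For every $N$ as in the theorem, $N^*$ is then a restriction of $M[A_{\tau_r}]^*$, so $N$ is a minor of $M[A_{\tau_r}]$. \qed

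\section{Proof of Theorem~\ref{thm:lower}}

Let $k$ be so large that $\zeta=k^{-2}$, $k\nu\ge8$, and $2H(u)+ku\log u<0$ on $(0,1-k^{-3}]$. Let $\eps\le k^{-3}$ be given by Lemma~\ref{lem:basic}(b) for $I=[\delta/2,1-k^{-3}]$. Choose $\beta,c>0$ with
\[
4\beta^\eps\le1/e,\qquad 12\beta\le\zeta,\qquad 3c\log(1/\zeta)\le1/2.
\]
Under $\cP$, let the coefficients be independent, each equal to the integer $l\ge l_0$ with probability proportional to $1/(l\log^2l)$. Here $l_0$ is so large that all these probabilities are at most $\beta/2$. Let $N$ be the dual of the cycle matroid of the complete graph on $100$ vertices.

Put $m=\tau_*+\lfloor c\log n\rfloor$ and $K=K_m$. By Theorem~\ref{thm:window}(a), a.a.s.\ $\crk K\le2c\log n$. The columns outside $K$ are coloops and $N$ has none. So it suffices to show that a.a.s.\ $M[K]$ has no $N$-minor.

\medskip\noindent
{\bf Step 1} ({\em The Tanner graph}): A.a.s.\ every set $Z$ of rows of $K$ satisfies
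\begin{equation}\label{eq:gap}
t(Z)\le\zeta Q,\ \ b(Z)\le3c\log n\qquad\Longrightarrow\qquad t(Z)\le\log^3n,\ \ \chi(Z)\ge-1.
\end{equation}
Indeed, consider a fixed time in $[m_0,m_1]$ and a good degree sequence. By Lemma~\ref{lem:count}, the expected number of violations with $\chi(Z)\le-2$ is $O(\sum_t\sqrt n\,(t/n)^2e^{-\kappa t})=O(n^{-3/2})$. Since $\chi\le b/2$, the expected number with $t(Z)>\log^3n$ is at most $\exp(O(\log^2n)-\kappa\log^3n)$. Now take a union bound over the times. From here on we fix the positions of all entries, assuming~\eqref{eq:gap}, goodness, and the conclusions of Lemma~\ref{lem:basic}(a,b).

\medskip\noindent
{\bf Step 2} ({\em Indeterminates}): Call a coefficient \emph{large} if it exceeds $e^{\sqrt n}$, and \emph{small} otherwise. A.a.s.\ $K$ has $\Theta(\sqrt n)$ large coefficients. Replace them by independent indeterminates to obtain $\tilde K$. Then $\crk\tilde K\le\crk K$, so a.a.s.\ $M[\tilde K]$ has $n^{O(\log n)}$ bases. A large coefficient takes any given value with probability at most $e^{-\sqrt n}$. By the Schwartz--Zippel lemma, given $\tilde K$, each basis becomes dependent in $K$ with probability at most $ne^{-\sqrt n}$. Hence a.a.s.\ $M[K]=M[\tilde K]$.

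Let $K^l$ be distributed as $\tilde K$ conditioned on having $l$ indeterminates. We claim that, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:big}
\text{every circuit of $M[K^l]$ has at least $(1-2k^{-3})n$ columns.}
\end{equation}
The kernel vector of a circuit $X$ is determined, up to scaling, by some $|X|-1$ rows. There are at most $4^n$ choices for $X$ and these rows. Given these rows, each other row meeting $X$ annihilates the vector with probability at most $\beta$, independently. So with probability at least $1-4^n\beta^{\eps n}$, every circuit $X$ meets fewer than $|X|+\eps n$ rows. It also meets at least $|X|-1\ge\delta n/2$ rows, and~\eqref{eq:big} follows from Lemma~\ref{lem:basic}(b).

\medskip\noindent
{\bf Step 3} ({\em Left kernel vectors have small support}): Fix a set $D$ of at most $3c\log n$ columns. Let $Z^l$ be the union of the supports of the left kernel vectors of $K^l\setminus D$; then $b(Z^l)\le|D|$. Let $\cB_l$ be the event that $K^l\setminus D$ has corank one and $t(Z^l)>\zeta Q$. Couple the matrices so that $K^l$ arises from $K^{l-1}$ by replacing a uniformly random small coefficient by a new indeterminate.

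Suppose that $\cB_l$ holds. Substituting a random small value for one indeterminate makes a given nonzero subdeterminant vanish with probability at most $\beta$. So the rank is preserved with probability at least $1-\beta$. A row is in $Z^l$ exactly when deleting it preserves the rank, so each row of $Z^l$ is in $Z^{l-1}$ with probability at least $1-\beta$. By Markov's inequality, $t(Z^{l-1})\ge\zeta Q/2$ with probability at least $1-2\beta$, and then $t(Z^{l-1})>\zeta Q$ by~\eqref{eq:gap}. Thus $\pr(\cB_{l-1}\cap\cB_l)\ge(1-\zeta/4)\pr(\cB_l)$.

Suppose instead that $\cB_{l-1}$ holds and that $K^{l-1}$ satisfies~\eqref{eq:big}. At least $\zeta Q-2k^{-2}n\ge\zeta Q/2$ entries lie both in a row of $Z^{l-1}$ and in a column of the unique circuit of $K^{l-1}\setminus D$. For $i\in Z^{l-1}$, the vector $\be_i$ is not in the column space. So any change to one of these entries makes the columns independent. In particular none of them is an indeterminate, and $\cB_l$ fails if one of them is replaced. Hence
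\[
(1-\zeta/4)\pr(\cB_l)\le\pr(\cB_{l-1}\cap\cB_l)\le(1-\zeta/2)\pr(\cB_{l-1})+e^{-n}.
\]
This gives $\pr(\cB_l)\le e^{-\Omega(l)}+O(e^{-n})$. There are $n^{O(\log n)}$ sets $D$. So a.a.s., whenever $|D|\le3c\log n$ and $\crk(\tilde K\setminus D)=1$, the left kernel of $\tilde K\setminus D$ is supported on a set of total degree at most $\log^3n$.

\medskip\noindent
{\bf Step 4} ({\em Excluding the minor}): Suppose that $N=M[\tilde K]/C\setminus D$, with ground set $J$. We may take $D$ coindependent~\cite[Lemma 3.3.2]{Ox}, so that $\crk(\tilde K\setminus D)=\crk\tilde K-|D|\ge99$. The resulting representation of $N$ has row space
\[
\{(y^T\tilde K)|_J:\ (y^T\tilde K)|_C=0\}.
\]
The triangles through a fixed vertex of the complete graph are cocircuits of $N$, and vectors with these supports form a basis of this row space. Choose a vector $y$ for each such triangle $\Delta$. It is in the left kernel of $\tilde K\setminus(D\cup\Delta)$, which has positive corank. Delete further columns, each lying in a circuit, until the corank is one. In total at most $\crk\tilde K+2$ columns are deleted, so Step 3 applies to $y$.

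Let $Z$ be the union of the supports of the chosen vectors $y$. Then $t(Z)=O(\log^3n)$ and $b(Z)\le|D|+|J|\le3c\log n$. The rows $Z$ alone give the same row space as above, so $N$ is a minor of the matroid of the submatrix on the rows $Z$. Since $N$ is connected, we may restrict this submatrix to one component of its Tanner graph. By~\eqref{eq:gap}, this component has at most one more edge than it has nodes. So deleting at most two rows makes it a forest.

Delete one more node, chosen so that every remaining tree contains at most $|J|/2$ elements of $J$. Group the trees into two classes, each containing at most $2|J|/3$ elements of $J$. The column spaces of the two classes intersect in a space supported on the deleted rows. We obtain a partition $(E_1,E_2)$ of the columns with $|E_s\cap J|\ge|J|/3-1=1649$ and
\[
\rk E_1+\rk E_2-\rk(E_1\cup E_2)\le4.
\]
This quantity does not increase under taking minors, and it is invariant under duality. But any $1649$ edges of a simple graph have rank at least $57$. In $N^*$ the quantity is therefore at least $2\cdot57-99>4$, a contradiction. \qed

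\section{Proof of Lemmas~\ref{lem:tight} and~\ref{lem:count}}\label{sec:tools}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
A column $j$ \emph{determines} a $\K$-linear functional $\lambda$ on $W$ if $\lambda(x)$ depends only on $x_j$. Call $W$ \emph{$\eta$-spread} if every nonzero functional is determined by at most $\eta n$ columns.

We first show that $W(\hA)$ is a.a.s.\ $\eta$-spread for each fixed $\eta>0$. The quantity $\Phi(A)=\sum_jw_j$ is $O(n)$ and does not decrease when a column is added. By~\eqref{eq:W1}, a.a.s.\ $\Phi(\hA^+)-\Phi(\hA)\le\eta n$. Suppose that more than $\eta n$ columns determine some $\lambda\ne0$. If we delete any one of them, then $\lambda$ vanishes on the new space, so each of these columns contributes less to $\Phi$. Thus more than $\eta n$ columns have the property that their deletion reduces $\Phi$ by more than $\eta n$. By~\eqref{eq:W2}, this has probability $o(1)$.

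For (a), it now suffices to prove the following. For each $\eps>0$ there is $\eta>0$ such that, for each $m\le n$, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:enc}
\text{every $\eta$-spread $W\subseteq\ker A_m$ has }\sum_iw^i\le\sum_jw_j+\eps n.
\end{equation}
Fix the coefficients. We count the assignments of rows to the $km$ entries for which some $W$ violates~\eqref{eq:enc}. Given such an assignment and $W$, define
\[
V_0=\prod_jW_j,\qquad V_i=\{x\in V_{i-1}:(A_mx)_i=0\}.
\]
Each $V_i$ contains $W$. The map $x\mapsto(A_mx)_i$ sends $V_{i-1}$ into $W^i$. Call row $i$ \emph{redundant} if this map is not onto. Every other row reduces the dimension by $w^i$, and $\dim V_0=\sum_jw_j$. So at least $\eps n/[\F:\K]$ rows are redundant.

For each redundant row $i$, choose a $\K$-linear map $\varphi_i:\F\to\K$ that is nonzero on $W^i$ and satisfies $\varphi_i((A_mx)_i)=0$ on $V_{i-1}$. If $\K=\F$, take the identity. Some entry $h=(j,s)$ in row $i$ has $\varphi_i(a_hx_j)$ not identically zero on $W$. List all entries row by row, putting such an entry last in each redundant row.

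We encode the assignment by the degrees, the spaces $W_j$, the set of redundant rows, the maps $\varphi_i$, and the list. All the data except the list can be chosen in $e^{O(n)}$ ways, where the constant does not depend on $\eta$. Each term of the list can be chosen in at most $kn$ ways. When we reach the last entry $h=(j,s)$ of a redundant row $i$, the space $V_{i-1}$ is already known. So is the functional $\lambda(x)=\varphi_i(a_hx_j)$ on $V_{i-1}$, because it is minus the sum of the corresponding functionals of the other entries in the row. Thus $h$ belongs to the known set of entries $h'=(j',s')$ with $\varphi_i(a_{h'}x_{j'})=\lambda(x)$ on $V_{i-1}$. Since $\lambda$ is nonzero on $W$, and $W$ is $\eta$-spread, this set has size at most $k\eta n$.

There are therefore at most $e^{O(n)}(kn)^{km}\eta^{\eps n/[\F:\K]}$ violating assignments. Each has probability $O(n^{-km})$. Taking $\eta$ small proves~\eqref{eq:enc}.

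For (b), let $R_t=\{i:w^i\ge t\}$, and let $w_j'$ be the minimum of $w^i$ over the rows $i$ meeting $j$. Clearly $w_j\le w_j'$. By (a), a.a.s.
\[
\sum_jw_j'=\sum_{t=1}^{[\F:\K]}|E(R_t)|\le\sum_{t=1}^{[\F:\K]}(|R_t|+\log n)=\sum_iw^i+o(n)\le\sum_jw_j+o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $\zeta\le k^{-2}$, and put $x=\sqrt{\zeta/(k-1)}$ and $z=\sqrt{(k-1)\zeta/\theta}$. In the terms $O(\sqrt{k\zeta})$ below, the implied constants are absolute. The partners of the $t$ points of a given set $Z$ form a uniformly random $t$-set of column points. Hence
\[
\ex\big[y^{\col(Z)}\zeta^{b(Z)}\big]
\le\binom Qt^{-1}x^{-t}\Big(1+y\zeta kx+y\sum_{l\ge2}\binom klx^l\Big)^{Q/k}
\le\binom Qt^{-1}x^{-t}e^{(1/2+O(\sqrt{k\zeta}))t}.
\]
Writing $\deg i$ for the degree of row $i$, we also have
\begin{align*}
\sum_{Z:\,t(Z)=t}y^{|Z|-|Z\cap S|/2}
&\le z^{-t}\prod_{i\in S}(1+\sqrt y\,z^{\deg i})\prod_{i\notin S}(1+yz^{\deg i})\\
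&\le z^{-t}\exp\big(|S|\sqrt y+yn_2z^2+ynz^3\big)\le z^{-t}e^{(1/2+O(\sqrt{k\zeta})+o(1))t}.
\end{align*}
If $Z$ must intersect $S$, then choosing one marked row first multiplies this bound by at most $|S|\sqrt y$. Now multiply the two bounds and the factor $y^{-t}$. We have $xyz=t/(\sqrt\theta\,Q)$ and $\binom Qt^{-1}\le e\sqrt t\,(t/(e(1-\zeta)Q))^t$, so the product is at most
\[
e\sqrt t\,\big(\sqrt\theta\,e^{O(\sqrt{k\zeta})+o(1)}\big)^t.
\]
Since $\theta<1$, the lemma follows when $\zeta$ is small enough. For large $k$ we have $\theta=1/2$, and $\zeta=k^{-2}$ suffices.
\end{proof}

\section{Proof of the key lemma: Lemma~\ref{lem:key}}\label{sec:key}

Let $\cW$ consist of the typical matrices $A$ with between $m_0$ and $m_1$ columns and $1\le\crk A\le\omega$, for which $R(A)$ has no frozen subset of size at least $(\nu-\gamma)n$. Each of these conditions holds on an interval of times. Suppose that the lemma fails. Then, by~\eqref{eq:times}, along a subsequence $T\supseteq[\tau_1,\tau_\omega]$ with probability $\Omega(1)$. So $\cW$ is a window. We show that the proportion of frozen rows in $\hA$ satisfies incompatible inequalities.

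\subsection{A large frozen set}

Write $X=X(\hA)$, $R=R(\hA)$ and $u_k=e^{-2/(k-2)}$. We have $\delta n\le|X|\le|R|+\omega$, and a.a.s.\ $|R|\le|X|+o(n)$ by Lemma~\ref{lem:tight}(a). Since $H(u)\le u\log(e/u)$, Lemma~\ref{lem:basic}(b) applies to every compact subinterval of $(0,u_k)$. So a.a.s.\ $|X|\ge(u_k-o(1))n$.

By Lemma~\ref{lem:tight}(b) and~\eqref{eq:W2}, a.a.s.\ the new column $v$ lies in a circuit of $\hA^+$ if it is supported in $R(\hA^+)\supseteq R$. That is,
\[
\pr\big(v\text{ is supported in }R\text{ and }v\notin\spn{\hA}\big)=o(1).
\]
By Lemma~\ref{lem:frozen}(c), a.a.s.\ all but $o(n)$ rows of $R$ form a frozen set. By the definition of $\cW$, we conclude that a.a.s.
\begin{equation}\label{eq:X}
u_k-o(1)\le|X|/n\le\nu-\gamma+o(1).
\end{equation}

Let $F(A)$ be the maximal frozen set of $A$ that contains more than half of $R(A)$, or the empty set if there is none. Put
\[
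F=F(\hA),\qquad F^+=F(\hA^+),\qquad\alpha=|F|/n,\qquad\alpha^+=|F^+|/n.
\]
By~\eqref{eq:W1}, a.a.s.\ $F^+$ also contains all but $o(n)$ rows of $R$. It then intersects $F$, so $F\subseteq F^+$. Also $\ex\alpha^+=\ex\alpha+o(1)$ by~\eqref{eq:W1}. Hence $\alpha^+-\alpha\to0$ in probability. Pass to a subsequence along which $\alpha$ converges in distribution to a random variable $\alpha_\infty$. Below, $\psi:[0,1]\to[0,1]$ is an arbitrary continuous function.

\subsection{Two inequalities}

We claim that a.a.s.\ $v\in\spn{\hA}$ if and only if $v$ is supported in $F$. One direction is Lemma~\ref{lem:frozen}(a). For the other, typicality shows that a.a.s.\ all but $o(n)$ columns of $X$ are supported in $F$. By~\eqref{eq:W2}, a.a.s.\ $v$ is supported in $F^+$ if $v\in\spn{\hA}$. In that case $\hA$ and $\hA^+$ have the same frozen sets, so $F^+=F$. This proves the claim.

Applying~\eqref{eq:W2} again, we get $\ex[\psi(\alpha)|X|/m]=\ex[\psi(\alpha)\alpha^k]+o(1)$. Since $\psi$ is arbitrary and $m\sim c_kn$, it follows from~\eqref{eq:X} that almost surely
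\begin{equation}\label{eq:first}
u_k\le c_k\alpha_\infty^k\le\nu-\gamma.
\end{equation}

Next, let $p_ln$ be the number of rows of $\hA$ that lie outside $F$ and have degree $l$. For $l\ge1$, these rows contain a proportion $lp_ln/(km)$ of all entries. Suppose that $F\subseteq F^+$, and that a given row of $v$ lies outside $F^+$ and has degree $l$ in $\hA^+$. Then this row lies outside $F$ and has degree $l-1$ in $\hA$. Moreover, by Lemma~\ref{lem:frozen}(b), the other $k-1$ rows of $v$ are not all in $F$. So~\eqref{eq:W2} gives
\[
l\,\ex[\psi(\alpha)p_l]\le d_k\,\ex[\psi(\alpha)(1-\alpha^{k-1})p_{l-1}]+o(1).
\]
By Lemma~\ref{lem:basic}(c), a.a.s.\ $p_0\le e^{-d_k}+o(1)$. Iterating, we get for each fixed $l$
\[
\ex[\psi(\alpha)p_l]\le e^{-d_k}\,\ex\Big[\psi(\alpha)\frac{(d_k(1-\alpha^{k-1}))^l}{l!}\Big]+o(1).
\]
Now $\sum_lp_l=1-\alpha$, and $\sum_{l>l_0}p_l\le k/l_0$ for every $l_0$. Summing over $l$ and passing to the limit, we obtain
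\[
\ex[\psi(\alpha_\infty)(1-\alpha_\infty)]\le\ex[\psi(\alpha_\infty)\exp(-d_k\alpha_\infty^{k-1})].
\]
Hence almost surely
\begin{equation}\label{eq:second}
\alpha_\infty\ge1-\exp(-d_k\alpha_\infty^{k-1}).
\end{equation}

\subsection{Completing the proof}

It remains to check that no number $\alpha\in[0,1]$ satisfies both~\eqref{eq:first} and~\eqref{eq:second}. Suppose that $\alpha$ does, and put $\lambda=d_k\alpha^{k-1}$. By~\eqref{eq:second} we have $g(\lambda)\ge d_k=g(\mu)$. By~\eqref{eq:first} we have $\lambda<\mu$ and $\lambda\ge\lambda\alpha\ge ku_k$. Since $g$ first decreases and then increases, it follows that $g'(\lambda)<0$ and that $g\ge d_k$ on $(0,\lambda]$.

If $k\ge5$, then $\lambda\ge ke^{-2/3}>k/2$. But $e^{k/2}-1>k(k-1)/2$, so $g'(\lambda)>0$.

If $k=4$, then $\lambda\ge4/e>1.4$, while $g(1.4)<3.3<d_4$.

If $k=3$, then $\lambda^3=d_3(\lambda\alpha)^2\ge2.75\cdot9e^{-4}>0.76^3$, while $g(0.76)<2.7<d_3$.

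Each case is a contradiction, and the lemma follows. \qed

\end{document}
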